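\documentclass[11pt,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[itemize]{leftmargin=18pt,topsep=3pt,itemsep=2pt,parsep=0pt}
\setlist[enumerate]{leftmargin=24pt,itemsep=1pt,parsep=1pt,label=\textup{(\alph*)}}

\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Defn}[1]{\textit{#1}}
\newcommand{\Algo}[1]{\par\medskip\noindent\textbf{Algorithm} \textit{#1}\nopagebreak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Covering groups and extensions of finite solvable groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

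\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite solvable group and $V$ a finite module which is trivial or
irreducible. We show that computing $H^2(G,V)$, and multiplying in any extension
of $V$ by $G$, reduce to multiplication in $G$ in time polynomial in
$\log|G|+\log|V|$. It follows that the Schur multiplier and the $p$-covering
group of a unipotent matrix group over a finite field can be found in
deterministic polynomial time. The method replaces collection by an elimination
process for products of commutators.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many algorithms for finite groups build a larger group from a smaller one. Given
a group $G$ in which one can compute and a $G$-module $V$, the task is to find
the extensions of $V$ by $G$ and then to compute in them. For trivial modules
this includes the determination of the Schur multiplier and of the $p$-covering
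group. The latter is the basis of the $p$-quotient algorithm \cite{HN80} and of
$p$-group generation \cite{OBr90}. Irreducible modules occur in the quotient
algorithms of Plesken \cite{Ple87} and of Dietrich and Hulpke \cite{DH21}.

Practical methods for this task have been available for a long time. We mention
those of Holt for permutation groups \cite{Hol84,Hol85} and that of Eick and
Nickel for the Schur multiplier of a polycyclic group \cite{EN08}. The standard
method for solvable groups appends an unknown element of $V$, a \emph{tail}, to
each relation of a polycyclic presentation. It then derives linear equations
for the tails by collecting certain words; see \cite[Sec.~8.7]{HEO05}.

The complexity of the task is less well understood. Linear algebra on cocycles
takes time polynomial in $|G|$, see for example \cite{GQ17}, and this is
exponential for a group given by generating matrices. The cost of the tails
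method is governed by that of collection, which is studied in
\cite{LGS90,Hoe04,NN15}. The known general bounds are quasi-polynomial. For a
group of order $p^n$ with a suitable presentation, Newman and Niemeyer
\cite{NN15} obtain $((p-1)n)^{O(\log n)}$ collection steps. A fast
multiplication in $G$ does not by itself remove this obstacle, since it returns
the value of a word without recording which relations produce that value. To
our knowledge it has been open whether $H^2(G,V)$ can be computed in polynomial
time even when $G$ is a group of unitriangular matrices over $\F_2$ and $|V|=2$.

In this paper we solve this problem for all finite solvable groups with an
efficient multiplication and all trivial or irreducible modules. We use a
\Defn{multiplication oracle} for $G$, which returns the exponent vector of the
product of two elements given by their exponent vectors.

\begin{theorem}\label{main}
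Let $G$ be a finite solvable group, given by a consistent polycyclic
presentation with prime relative orders and a multiplication oracle. Let $V$ be
a finite $G$-module, given as a direct sum of trivial and irreducible modules.
Then there are deterministic algorithms, running in time polynomial in
$\log|G|+\log|V|$, for the following tasks.
\begin{enumerate}
\item Determine generators for the group of tail vectors which define
extensions of $V$ by $G$, and for the subgroup of those which define split
extensions. The quotient of these groups is $H^2(G,V)$.
\item Multiply two elements of the extension defined by a given tail vector.
\end{enumerate}
\end{theorem}

The degree of the polynomial is an absolute constant. It does not depend on the
derived length of $G$ or on the primes involved. For unipotent matrix groups
the oracle is easily supplied, and we obtain Schur multipliers, Schur covers
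and $p$-covering groups in polynomial time. By the work of Luks \cite{Luk92}
the same holds for solvable matrix groups whose orders involve only small
primes. We also treat the covering groups of solvable groups defined by Eick
and Horn \cite{EH14}.

We do not show that a polycyclic presentation alone suffices for
polynomial-time multiplication, and we do not answer the question in
\cite{NN15} on the number of collection steps. Section \ref{limits} explains
how the first of these problems is related to Theorem \ref{main}.

Our main tool has two well-known precursors. One is the fact that each element
of the derived subgroup of a nilpotent group $\gen{g_1,\ldots,g_n}$ has the form
$[x_1,g_1]\cdots[x_n,g_n]$; see \cite[Sec.~1.2]{Seg09}. The other is the use of
handle slides to simplify homomorphisms from surface groups to a finite group,
as in Dunfield and Thurston \cite[Sec.~6]{DT06}. We arrange such slides into an
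elimination process whose intermediate expressions have a fixed length.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general approach}\label{approach}

This section fixes the setting and splits Theorem \ref{main} into two
algorithms. The summands of $V$ can be treated one at a time, so we assume from
now on that $V$ is trivial or irreducible. It is given as a direct sum of cyclic
groups with a right action by matrices. We put
\[ e=|G|\cdot|V|. \]
An algorithm is \Defn{polynomial} if it is deterministic and its running time,
counting each call of the oracle as one step, is polynomial in $\log e$ and the
size of any further input. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

Powers and inverses in $G$ are found by repeated squaring. The usual algorithms
for induced polycyclic sequences, membership, normal closures, commutator
subgroups and quotients are polynomial in our sense; see
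\cite[Secs.~8.3, 8.4]{HEO05}. They also give exponent vectors with respect to any
composition series of a subgroup. Indeed, if $U$ is normal of prime index in
$W\leq G$, then exactly one depth occurs in $W$ but not in $U$. The class of
$w\in W$ modulo $U$ is read off at this depth after the smaller depths have been
cleared with elements of $U$. Linear equations over finite abelian groups can be
solved in polynomial time \cite{KB79}.

Let $H\leq G$ and let $\cP=\gen{X\mid r_1,\ldots,r_m}$ be a presentation of $H$,
so that $H=F/R$ with $F$ free on $X$. A \Defn{marked extension} is an extension
$E$ of $V$ by $H$, inducing the given action, together with a preimage in $E$ of
each generator. We denote these preimages by the same letters. Every word which
is trivial in $H$ then has a value in $V$. The values of $r_1,\ldots,r_m$ form
the \Defn{tail vector} $t\in V^m$ of $E$. A relation $a=b$ stands for the relator
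$b^{-1}a$. Thus it reads $a=b\cdot t_j$ in $E$, where $t_j$ is its tail.

The tail vector determines the marked extension up to isomorphism. Let $Z(\cP)$
be the set of all tail vectors of marked extensions, and let $B(\cP)$ be the
subset arising from split extensions. These are subgroups of $V^m$, and it is a
standard fact that
\[ Z(\cP)\cong\Hom_F(R,V) \quad\text{and}\quad Z(\cP)/B(\cP)\cong H^2(H,V). \]
If a word $w$ is trivial in $H$, then a \Defn{tail function} for $w$ is a
homomorphism $\lambda:V^m\to V$ of abelian groups such that $w$ has the value
$\lambda(t)$ in the marked extension with tail vector $t$, for every
$t\in Z(\cP)$. We store such homomorphisms as matrices.

Long words are given by \Defn{programs}. A program is a list of instructions,
each of which defines a word as the empty word, a letter, or the concatenation
of two earlier words. It represents its last word. Inside a program we replace
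the inverse of a letter $x$ by $x^{e-1}$. This does not change the value in any
group where $x^e=1$, and so it is harmless in every marked extension. A product
of $\ell$ \Defn{syllables} $x^a$ with $0\leq a<e$ has a program of length
$O(\ell\log e)$.

We construct a particular presentation $\cP$ of $G$ for which the following can
be done in polynomial time.

\begin{enumerate}
\item \textbf{Algorithm I}\\
Given a program for a word which is trivial in the group, find a tail function
for this word.
\item \textbf{Algorithm II}\\
Find a system of linear equations whose solution set is $Z(\cP)$.
\end{enumerate}

Both algorithms rest on the shortening of words described in Section
\ref{short}. Section \ref{nilp} treats nilpotent groups acting trivially on $V$.
Section \ref{solv} treats solvable groups and transfers the result to the
presentation supplied in the input. Applications follow in Section \ref{appl}.

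%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short words in central extensions}\label{short}

Let $N\leq G$ be nilpotent and suppose that $N$ acts trivially on $V$. We refine
the lower central series of $N$ to a central series
\[ N=N_1>N_2>\cdots>N_{n+1}=\{1\} \]
with factors of prime orders $p_1,\ldots,p_n$. We choose
$g_k\in N_k\setminus N_{k+1}$ and put $X=\{g_1,\ldots,g_n\}$. Note that
$n\leq\log_2 e$, and that conjugation by $N$ does not change an element of $N_k$
modulo $N_{k+1}$.

Let $E$ be a marked extension of $V$ by $N$. As $V$ is central in $E$, the
commutator of preimages of $u,v\in N$ does not depend on the choice of these
preimages. We denote it by $\{u,v\}\in E$. We have $\{u,1\}=\{1,v\}=1$. If
$c\in E$ has image $\bar c\in N$, then $\{u,v\}^c=\{u^{\bar c},v^{\bar c}\}$.
The algorithms of this section derive identities in $E$, but they multiply in
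$N$ only. Their output is therefore independent of $E$.

\subsection{Sliding commutators}

The following identity expresses a power of a handle slide. We need it in closed
form, as the exponent may be as large as a prime divisor of $|N|$.

\begin{lemma}\label{slide}
Let $x,h,u,v\in N$ and $a\in\Z$. Put $s=(hu^{-1})^a$ and
\[ x'=s^{-1}h^ax,\qquad h'=h^s,\qquad u'=u^s,\qquad v'=s^{-1}u^{-a}v. \]
\begin{enumerate}
\item $\{x,h\}\{u,v\}=\{x',h'\}\{u',v'\}$.
\item If $h\in N_k$, then $v'\equiv h^{-a}v$ modulo $N_{k+1}$.
\item If $u\in N_j$, then $x'\equiv u^ax$ modulo $N_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose preimages of $x,h,u,v$ in $E$ and define $s,x',h',u',v'$ in $E$ by
the same formulas. Then
\[ [x',h']=(h^{-1})^{sx'}h^s=(h^{-1})^x\,h^s \quad\text{and}\quad
   [u',v']=(u^{-1})^s\,u^{sv'}=(u^{-1})^s\,u^v. \]
Since $s$ commutes with $hu^{-1}$, the product of these two elements equals
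$(h^{-1})^x\,hu^{-1}\,u^v=[x,h][u,v]$.

(b) and (c) In each case $h$ and $u$ commute modulo the stated subgroup. Hence
$s\equiv h^au^{-a}$, and the congruences follow.
\end{proof}

\subsection{Frames}

A \Defn{frame} is a sequence of pairs $(x_1,h_1),\ldots,(x_n,h_n)$ with $x_k\in N$
and $h_k\in g_kN_{k+1}$. Its \Defn{value} is
\[ \{x_n,h_n\}\cdots\{x_2,h_2\}\{x_1,h_1\}\in E. \]
The frame with $x_k=1$ and $h_k=g_k$ for all $k$ is the \Defn{initial frame}. We
allow $h_k$ to move within its coset. This freedom lets a frame absorb a further
commutator without leaving any correction terms.

\Algo{Insert($u$, $v$)}
\begin{itemize}
\item For $k=1,\ldots,n$ carry out the following three steps on the current frame.
\begin{itemize}
\item Find $a$ with $0\leq a<p_k$ and $v\in g_k^aN_{k+1}$.
\item Apply Lemma \ref{slide} to $(x_k,h_k,u,v)$ and $a$, and replace these four
elements by $(x',h',u',v')$.
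\item Put $c=[x_k,h_k]^{-1}$ and replace $(u,v)$ by $(u^c,v^c)$.
\end{itemize}
\end{itemize}

\begin{lemma}\label{insert}
Algorithm \textit{Insert} is polynomial and has the following properties.
\begin{enumerate}
\item It returns a frame whose value is the old value multiplied on the right by
$\{u,v\}$.
\item If $u\in N_j$ and $v=g_k$, then it leaves $x_1,\ldots,x_{k-1}$ unchanged
and replaces $x_k$ by an element of $ux_kN_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that $v\in N_k$ at the beginning of round $k$, and that the product
\[ \{x_n,h_n\}\cdots\{x_k,h_k\}\,\{u,v\}\,\{x_{k-1},h_{k-1}\}\cdots\{x_1,h_1\} \]
at that moment is independent of $k$. Suppose that $v\in N_k$, so that $a$
exists. The second step preserves the product by Lemma \ref{slide}(a), and it
moves $v$ into $N_{k+1}$ by Lemma \ref{slide}(b). It replaces $h_k$ by a
conjugate, which still lies in $g_kN_{k+1}$. The third step keeps $v$ in
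$N_{k+1}$ and uses the identity $\{x_k,h_k\}\{u,v\}=\{u^c,v^c\}\{x_k,h_k\}$.
This proves the claim. After round $n$ we have $v=1$, and so $\{u,v\}=1$.

(b) In the rounds before round $k$ we have $a=0$. These rounds do not alter the
frame, and they replace $u$ and $v$ by conjugates. Thus $u$ is unchanged modulo
$N_{j+1}$ and $v$ is unchanged modulo $N_{k+1}$. Round $k$ therefore has $a=1$,
and Lemma \ref{slide}(c) applies. The later rounds do not alter $x_k$.

Each round needs one exponent and $O(\log e)$ multiplications, so the algorithm
is polynomial.
\end{proof}

\subsection{The shortening algorithm}

A word over $X$ is \Defn{short} if it has at most $4n^2+n$ syllables and all its
exponents lie between $0$ and $e-1$. Let $w$ be a word over $X$, given as a list
of $\ell$ syllables.

\Algo{Shorten($w$)}
\begin{itemize}
\item Write $w=g_1^{a_1}\cdots g_n^{a_n}\,\{u_1,v_1\}\cdots\{u_\ell,v_\ell\}$ with
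$u_i,v_i\in N$, where $a_k$ is the exponent sum of $g_k$ in $w$.
\item Starting from the initial frame, call \textit{Insert}($u_i$, $v_i$) for
$i=1,\ldots,\ell$.
\item For $k=1,\ldots,n$, and within this for $j=1,\ldots,n$, find $b_{kj}$ with
$0\leq b_{kj}<p_j$ and $g_j^{b_{kj}}x_k\in N_{j+1}$, and call
\textit{Insert}($g_j^{b_{kj}}$, $g_k$).
\item Return the word
\[ g_1^{a_1}\cdots g_n^{a_n}
   \Bigl(\prod_{k=1}^n\prod_{j=1}^n[g_j^{b_{kj}},g_k]\Bigr)^{-1}, \]
written out in syllables with exponents reduced modulo $e$.
\end{itemize}

\begin{theorem}\label{shorten}
Algorithm \textit{Shorten} is polynomial. It returns a short word which has the
same value as $w$ in every marked extension of $V$ by $N$.
\end{theorem}

\begin{proof}
For the first step we read the syllables of $w$ from right to left. Suppose that
the part already read has been written as $y=g_1^{a_1}\cdots g_n^{a_n}$ times a
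product of commutators, and let $z=g_i^b$ be the next syllable. Split $y$ as
$y_1g_i^{a_i}y_2$. Then
\[ zy=y_1g_i^{a_i+b}y_2\cdot[z^c,y_1^c] \quad\text{with } c=g_i^{a_i}y_2. \]
So each syllable contributes one commutator, and the images in $N$ of its two
entries can be computed.

By Lemma \ref{insert}(a), the second step produces a frame with value
$P=\{u_1,v_1\}\cdots\{u_\ell,v_\ell\}$. Lemma \ref{insert}(b) shows by induction
that $x_1=\cdots=x_{k-1}=1$ and $x_k\in N_j$ when the third step reaches the pair
$(k,j)$. Hence $b_{kj}$ exists, and at the end all $x_k$ are trivial. The final
frame thus has value $1$, which means that
\[ P\cdot\prod_{k=1}^n\prod_{j=1}^n\{g_j^{b_{kj}},g_k\}=1. \]
The element $\{g_j^{b_{kj}},g_k\}$ is the value in $E$ of the word
$[g_j^{b_{kj}},g_k]$, which has four syllables. This proves that the output is
correct. The algorithm calls \textit{Insert} exactly $\ell+n^2$ times.
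\end{proof}

\subsection{Separating letters}

We now allow further letters which act on $N$. Let $Y$ be a finite set of
letters, each representing an element of $G$ that normalizes $N$. For $y\in Y$
and $g\in X$ let $u_{y,g}$ be the normal word over $X$ for the element $g^y$ of
$N$. For a word $w$ over $Y\cup X$ let $w_Y$ be the word obtained by deleting the
letters of $X$. A program for $w$ gives a program for $w_Y$ of the same length.

\begin{lemma}\label{separate}
Given a program for a word $w$ over $Y\cup X$, one can find in polynomial time a
short word $w_X$ over $X$ and a homomorphism $\mu:V^{Y\times X}\to V$ with the
following property. Let $\hat E$ be a group containing a marked extension $E$ of
$V$ by $N$. Suppose that each $y\in Y$ is assigned an element of $\hat E$ which
normalizes $V$, acts on $V$ in the prescribed way, and satisfies
\[ g^y=u_{y,g}\cdot t_{y,g}\quad\text{with } t_{y,g}\in V \text{ for all } g\in X. \]
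Then $w=w_Y\cdot w_X\cdot\mu(t)$ in $\hat E$, where $t=(t_{y,g})$.
\end{lemma}

\begin{proof}
Call a pair $(u,\nu)$ consisting of a short word and a homomorphism
$V^{Y\times X}\to V$ a \emph{symbol}. It stands for the element $u\cdot\nu(t)$ of
$E$. As $V$ is central in $E$, we can multiply two symbols by applying
\textit{Shorten} to the concatenated words and adding the homomorphisms.

For each word $z$ defined by the program we compute the matrix of $z_Y$ on $V$,
a symbol for $g^{z_Y}$ for each $g\in X$, and a symbol for $z_Y^{-1}z$. These data
are known if $z$ is empty or a letter. They allow us to conjugate any symbol
$(u,\nu)$ by $z_Y$. To do so, we substitute the symbols for the $g^{z_Y}$ into $u$
and multiply out by repeated squaring. Then we add the composite of $\nu$ with
the matrix of $z_Y$. This takes $O(n^2\log e)$ multiplications of symbols.

The data for a concatenation $zz'$ now follow from
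\[ g^{(zz')_Y}=(g^{z_Y})^{z'_Y} \quad\text{and}\quad
   (zz')_Y^{-1}zz'=(z_Y^{-1}z)^{z'_Y}\cdot\bigl((z'_Y)^{-1}z'\bigr). \]
The size of a symbol does not depend on the program, so each instruction has
polynomial cost. The last instruction gives the symbol $(w_X,\mu)$.
\end{proof}

Taking for $\hat E$ the split extension of $V$ by $G$ shows that $w=w_Yw_X$ holds
in $G$.

\subsection{An example}

If $N$ is elementary abelian, then \textit{Insert} does not move the $h_k$. For
$v=g_1^{a_1}\cdots g_n^{a_n}$ it multiplies each $x_k$ by $u^{a_k}$. So in this
case it just expands $\{u,v\}$ linearly in its second argument.

Now let $p$ be odd and let $N$ be non-abelian of order $p^3$ and exponent $p$, with
$g_3=[g_2,g_1]$. Let $0\leq a<p$ and put $b=\binom a2$ and $f=b-a^2$. We insert
$(g_2,g_1^a)$ into the initial frame. The first round has
$s=g_1^ag_2^{-a}g_3^{-b}$ and gives
\[ x_1=g_2^ag_3^b,\qquad h_1=g_1g_3^a,\qquad u=g_2g_3^a,\qquad v=g_3^f. \]
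The second round changes nothing, and the third gives $x_3=u^f$ and $v=1$. Hence
\[ \{g_2,g_1^a\}=\{(g_2g_3^a)^f,g_3\}\,\{g_2^ag_3^b,g_1g_3^a\} \]
in every central extension of $N$. Collection would create the commutators of
weight three as additional letters. Here they are held in the entries of the
frame.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent groups}\label{nilp}

We keep the notation of Section \ref{short}. Let $\cP_i$ be the polycyclic
presentation of $N_i$ on $g_i,\ldots,g_n$. In a marked extension its relations
read
\[ g_j^{p_j}=u_{jj}\cdot t_{jj}\quad(i\leq j\leq n),\qquad
   g_k^{g_j}=u_{jk}\cdot t_{jk}\quad(i\leq j<k\leq n), \]
where each $u_{jk}$ with $j\leq k$ is a normal word in $g_{j+1},\ldots,g_n$. We call
$\cP_1$ the \Defn{nilpotent presentation} of $N$. The results of Section
\ref{short} apply to each $N_i$.

\subsection{Algorithm I for nilpotent groups}

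Let $w$ be a word which is trivial in $N$, given by a program.

\Algo{NilpotentTail($w$)}
\begin{itemize}
\item Put $\lambda=0$.
\item For $i=1,\ldots,n$ do the following.
\begin{itemize}
\item Apply Lemma \ref{separate} to $w$, the group $N_{i+1}$ and $Y=\{g_i\}$. This
gives $w=g_i^a\cdot w'\cdot\mu(t)$ with $w'$ short. Reduce $a$ modulo $e$.
\item Replace $w$ by a program for $u_{ii}^{a/p_i}w'$, and add the homomorphism
$t\mapsto\mu(t)+(a/p_i)\,t_{ii}$ to $\lambda$.
\end{itemize}
\item Return $\lambda$.
\end{itemize}

\begin{theorem}\label{nilI}
Algorithm \textit{NilpotentTail} is polynomial and returns a tail function for
$w$.
\end{theorem}

\begin{proof}
At the beginning of round $i$ the word $w$ involves only $g_i,\ldots,g_n$ and is
trivial in $N$. So $p_i$ divides the exponent sum of $g_i$ in $w$. It also divides
$e$, and therefore it divides $a$. In a marked extension we have
$g_i^a=(u_{ii}\cdot t_{ii})^{a/p_i}$ with $t_{ii}$ central. Thus the round
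preserves the value of $w\cdot\lambda(t)$. After the last round $w$ is empty.

The program produced in a round has length $O(n^2\log e)$, whatever the length of
the previous one. Hence each of the $n$ rounds is polynomial.
\end{proof}

\subsection{Algorithm II for nilpotent groups}

We begin with a test for automorphisms, which is used again in Section
\ref{solv}.

\begin{lemma}\label{auto}
Let $y\in G$ normalize $N$. One can find in polynomial time a system of homogeneous
linear equations in a tail vector $t$ for $\cP_1$ and further unknowns
$t_{y,g}\in V$, with the following property. If $t$ belongs to a marked extension
$E$, then the equations hold if and only if
\[ g\mapsto u_{y,g}\cdot t_{y,g}\quad(g\in X),\qquad v\mapsto v^y\quad(v\in V) \]
defines an automorphism of $E$.
\end{lemma}

\begin{proof}
The group $E$ is defined by the relations of $V$, the relations making $V$
central, and the relations $r=t_r$ for the relators $r$ of $\cP_1$. The given map
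respects the first two kinds.

Let $r'$ be obtained from $r$ by substituting $u_{y,g}$ for each $g$. Then $r'$ is
trivial in $N$, and Theorem \ref{nilI} gives a tail function $\lambda_r$ for it.
Let $\varepsilon_g(r)$ be the exponent sum of $g$ in $r$. The map respects the
relation $r=t_r$ exactly when
\[ \lambda_r(t)+\sum_{g\in X}\varepsilon_g(r)\,t_{y,g}=(t_r)^y. \]
If all these equations hold, then we get an endomorphism of $E$. It is bijective
on $V$ and on $E/V$, so it is an automorphism.
\end{proof}

\begin{theorem}\label{nilII}
Linear equations for $Z(\cP_1)$ can be found in polynomial time.
\end{theorem}

\begin{proof}
We treat $\cP_i$ for $i=n,\ldots,1$ in turn. By the theorem on cyclic extensions
\cite[Thm.~15.3.1]{Hal59}, a vector $t$ lies in $Z(\cP_i)$ if and only if the
following hold.
\begin{enumerate}[label=(\arabic*)]
\item The restriction of $t$ lies in $Z(\cP_{i+1})$. Let $E$ be the corresponding
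marked extension of $V$ by $N_{i+1}$.
\item The map $g_k\mapsto u_{ik}\cdot t_{ik}$ for $k>i$, together with the identity
on $V$, defines an automorphism $\alpha$ of $E$.
\item The automorphism $\alpha$ fixes $u_{ii}$, and $\alpha^{p_i}$ maps $g_k$ to
$g_k^{u_{ii}}$ for all $k>i$.
\end{enumerate}
The tail $t_{ii}$ does not appear in (3), since it is central and fixed by
$\alpha$.

Equations for (1) are already known. Assuming (1), Lemma \ref{auto} gives
equations for (2). Assume (1) and (2), and apply Lemma \ref{separate} in
$\gen{\alpha}\ltimes E$, with $\alpha$ assigned to the letter $g_i$, to the words
$u_{ii}g_i$ and $g_kg_i^{p_i}$. This expresses each image occurring in (3) as a
short word times a linear function of $t$. Each condition in (3) then takes the
form $w\cdot\mu(t)=1$ with $w$ trivial in $N_{i+1}$. Theorem \ref{nilI}, applied to
$N_{i+1}$, turns it into a linear equation.

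The equations are computed without reference to a particular $t$, and each group
of them is equivalent to its condition once the earlier conditions hold.
Together they therefore define $Z(\cP_i)$. There are $O(n^3)$ equations in total,
and each is obtained in polynomial time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvable groups}\label{solv}

We write a solvable group as the product of a nilpotent normal subgroup and a
proper supplement. Algorithm I then needs only one recursive call, for the
supplement. So the costs of the successive steps add up rather than multiply.

\subsection{Supplements}

We recall a standard vanishing result. Let $A$ be a finite $\F_pH$-module and let
$P$ be a normal $p'$-subgroup of $H$ with $C_A(P)=0$. Then $H^j(P,A)=0$ for all
$j\geq0$, and the Lyndon--Hochschild--Serre spectral sequence gives $H^2(H,A)=0$.

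\begin{lemma}\label{supp}
Let $\{1\}\neq H\leq G$, and suppose that $V$ is trivial or irreducible as an
$H$-module.
\begin{enumerate}
\item One can find in polynomial time a nilpotent normal subgroup $N$ of $H$, a
proper subgroup $U$ with $H=UN$, and the subgroup $D=U\cap N$.
\item If $N$ acts non-trivially on $V$, then $H^2(H,V)=0$.
\item If $N$ acts trivially on $V$, then $V$ is trivial or irreducible as a
$U$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H$ is nilpotent, take $N=H$ and $U=\{1\}$. Otherwise compute the lower
nilpotent series of $H$. Let $N$ be its last non-trivial term and $K$ the
preceding term. Then $N$ and $K/N$ are nilpotent and $[N,K]=N$. Choose a prime $p$
dividing $|N|$ and put $D=N'N^p$ and $A=N/D$.

Let $P=O_{p'}(K/N)$. Then $A=[A,P]\oplus C_A(P)$. The group $K$ acts on the second
summand as a $p$-group, and $[A,K]=A$. Hence $C_A(P)=0$, and so $H^2(H/N,A)=0$.
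Thus $A$ has a complement $U/D$ in $H/D$. We find one by correcting the generators
of a polycyclic presentation of $H/N$ by unknown elements of $A$. The relations
give a linear system for these unknowns, as in \cite[Sec.~7.6]{HEO05}.

(b) Here $V$ is irreducible, say of characteristic $p$. The group $O_p(N)$ acts
trivially on $V$, so $P=O_{p'}(N)$ does not. Hence the submodule $C_V(P)$ is zero
and the vanishing result applies.

(c) The groups $U$ and $H$ have the same image in $\Aut(V)$.
\end{proof}

\subsection{The presentation}\label{pres}

Starting with $H=G$, we define a presentation $\cP(H)$ and a normal word for each
element of $H$ by recursion. We call $H$ \Defn{terminal} if it is trivial or if
case (b) of Lemma \ref{supp} occurs. For a terminal group we take a consistent
polycyclic presentation and its normal words.

Otherwise let $N,U,D$ be as in Lemma \ref{supp}. Let $X$ be the generating set of
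the nilpotent presentation of $N$, and let $Y$ be that of $\cP(U)$. We regard these
as disjoint sets of letters. Let $d_1,\ldots,d_q$ be a polycyclic sequence for $D$.
Let $a_k$ be the normal word for $d_k$ over $Y$, and $b_k$ its normal word over $X$.
The presentation $\cP(H)$ has the generators $Y\cup X$. Its relations are those of
$\cP(U)$, those of the nilpotent presentation of $N$, and the following ones,
shown with their tails:
\[ g^y=u_{y,g}\cdot t_{y,g}\quad(y\in Y,\ g\in X),\qquad
   a_k=b_k\cdot t_k\quad(1\leq k\leq q). \]

Without the last $q$ relations this is a presentation of $U\ltimes N$. Let $J$ be
the kernel of the multiplication map $U\ltimes N\to H$. The projection onto $U$
maps $J$ isomorphically onto $D$, and it maps $b_k^{-1}a_k\in J$ to $d_k$. Hence
the elements $b_k^{-1}a_k$ generate $J$, and $\cP(H)$ is a presentation of $H$. Note
that $J$ centralizes $N$, as these normal subgroups meet trivially. Note also that
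$J$ acts trivially on $V$.

A polycyclic sequence for $H$ modulo $N$ can be chosen inside $U$. We use it to
factorize an element of $H$ as $ux$ with $u\in U$ and $x\in N$. Its normal word is
the normal word of $u$ followed by that of $x$.

The recursion has depth at most $\log_2|G|$, and each level contributes at most
$\log_2|G|$ generators. A normal word has at most one syllable for each generator.
So $\cP(G)$ and its normal words can be computed in polynomial time.

\begin{lemma}\label{terminal}
For a terminal group $H$, Algorithms I and II can be carried out in polynomial
time.
\end{lemma}

\begin{proof}
This is clear if $H$ is trivial. Otherwise $V$ is a vector space over some $\F_p$,
and every extension of $V$ by $H$ splits. If $\cP(H)$ has $d$ generators, then the
markings of $H\ltimes V$ correspond to the vectors $v\in V^d$. For a word $w$ which
is trivial in $H$, its value $\partial_w(v)$ is linear in $v$. The map $\partial_w$
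is found by running the program for $w$ in $H\ltimes V$ for $v$ in a basis of $V^d$.

The maps belonging to the relators combine to a map $\partial:V^d\to V^m$ with image
$Z(\cP(H))$. Choose a linear map $\sigma:V^m\to V^d$ with $\partial(\sigma(t))=t$ on
this image. Then $\partial_w\circ\sigma$ is a tail function for $w$.
\end{proof}

\subsection{Algorithm I for solvable groups}

Let $H$ be one of the groups in the recursion, and let $w$ be a word which is
trivial in $H$, given by a program.

\Algo{Tail($H$, $w$)}
\begin{itemize}
\item If $H$ is terminal, return the result of Lemma \ref{terminal}.
\item Write $w=w_Y\cdot w_X\cdot\mu(t)$ by Lemma \ref{separate}.
\item Express the element of $N$ represented by $w_X$ as a normal word
$d_1^{f_1}\cdots d_q^{f_q}$. Form programs for
$a=a_1^{f_1}\cdots a_q^{f_q}$ and $b=b_1^{f_1}\cdots b_q^{f_q}$.
\item Compute $\lambda_U=\textit{Tail}(U,w_Ya)$ and
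$\lambda_N=\textit{NilpotentTail}(b^{-1}w_X)$.
\item Return $t\mapsto\lambda_U(t)+\lambda_N(t)+\mu(t)-\sum_kf_kt_k$, where each
summand is applied to the appropriate entries of $t$.
\end{itemize}

\begin{theorem}\label{solvI}
Algorithm \textit{Tail} is polynomial and returns a tail function for $w$.
\end{theorem}

\begin{proof}
We have $w_Yw_X=1$ in $H$. So $w_X$ represents an element of $U\cap N=D$, and the
exponents $f_k$ exist. The word $w_Ya$ is trivial in $U$, and the word $b^{-1}w_X$ is
trivial in $N$.

Let $E$ be a marked extension of $V$ by $H$ with tail vector $t$. The preimages of
$U$ and $N$ in $E$ are marked extensions whose tail vectors are the restrictions of
$t$. The words $b_k$ centralize $V$, so $a=b\cdot\sum_kf_kt_k$ in $E$. Therefore
\[ w=(w_Ya)\cdot(b^{-1}w_X)\cdot\Bigl(\mu(t)-\sum_kf_kt_k\Bigr), \]
and the output is correct by induction.

The program for $w_Ya$ is longer than that for $w$ by an amount which is polynomial
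in $\log e$ and independent of $w$. There is one recursive call on each level, and
there are at most $\log_2|G|$ levels. So all programs that occur have polynomial
length, and the total time is polynomial.
\end{proof}

\subsection{Algorithm II for solvable groups}

\begin{theorem}\label{solvII}
Linear equations for $Z(\cP(G))$ can be found in polynomial time.
\end{theorem}

\begin{proof}
We start with the terminal group, using Lemma \ref{terminal}, and work upwards. Let
$H=UN$ be as in Section \ref{pres}. Consider the following conditions on a vector
$t$, each of which presupposes the earlier ones.
\begin{enumerate}[label=(\arabic*)]
\item The restrictions of $t$ are the tail vectors of marked extensions $E_U$ of
$V$ by $U$ and $E_N$ of $V$ by $N$.
\item For each $y\in Y$, the map in Lemma \ref{auto} defines an automorphism
$\alpha_y$ of $E_N$.
\item We have $\alpha_y^e=1$ for all $y\in Y$, and the $\alpha_y$ satisfy the
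relations of $\cP(U)$.
\end{enumerate}
If these hold, then $U$ acts on $E_N$, and $E_U$ acts on $E_N$ through $U$. The
group $E_U\ltimes E_N$ contains two copies of $V$. The subgroup $E_N$ centralizes
both, and $E_U$ acts on both in the same way. So the pairs $(v,-v)$ form a normal
subgroup. The quotient $\hat E$ is an extension of $V$ by $U\ltimes N$. Put
$c_k=b_k^{-1}a_k\cdot(-t_k)\in\hat E$. The last condition is as follows.
\begin{enumerate}[label=(\arabic*),start=4]
\item The elements $c_1,\ldots,c_q$ satisfy the polycyclic relations of
$d_1,\ldots,d_q$, and they commute with all $g\in X$. Further,
$c_k^y=z_{k,y}(c_1,\ldots,c_q)$ for all $k$ and all $y\in Y$, where
$z_{k,y}(d_1,\ldots,d_q)$ is the normal word for $d_k^y\in D$.
\end{enumerate}
We show that (1)--(4) hold if and only if $t\in Z(\cP(H))$.

Necessity: Let $E$ be a marked extension with tail vector $t$. Then (1) and (2)
hold, with $E_U,E_N\leq E$ and with $\alpha_y$ induced by conjugation. We have
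$y^e=1$ in $E$. The relators of $\cP(U)$ have values in $V$, which centralizes
$E_N$. This gives (3). Multiplication induces an epimorphism $\hat E\to E$. Its
kernel maps isomorphically onto $J$ and contains the $c_k$. The relations in (4)
hold for the images of the $c_k$ in $J$, and hence they hold for the $c_k$.

Sufficiency: Let $C=\gen{c_1,\ldots,c_q}$. This group maps onto $J$, and
$|C|\leq|D|=|J|$ by (4). So $C\cap V$ is trivial. By (4) the letters in $Y\cup X$
normalize $C$. Also $V$ centralizes $C$, since $J$ acts trivially on $V$. Hence $C$
is normal in $\hat E$, and $\hat E/C$ is a marked extension of $V$ by $H$ with tail
vector $t$.

It remains to express the conditions by linear equations. For (1) we use the
previous level and Theorem \ref{nilII}, and for (2) we use Lemma \ref{auto}. The
conditions in (3) hold on $V$ automatically. To test them on $g\in X$, we apply
Lemma \ref{separate} in $\Aut(E_N)\ltimes E_N$ to $gz$. We do this first for
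$z=y^e$, which justifies our convention on inverses, and then for the relators $z$
of $\cP(U)$. Each test takes the form $g^{-1}w_X\cdot\mu(t)=1$ with $g^{-1}w_X$
trivial in $N$. It is a linear equation by Theorem \ref{nilI}.

In each relation of (4) we move the occurrences of the $t_k$ to the right, using
the known action on $V$. The relation becomes $w\cdot\nu(t)=1$, where $\nu$ is a
known homomorphism and $w$ is a word over $Y\cup X$ which is trivial in
$U\ltimes N$. The letters lie in the subgroups $E_U$ and $E_N$ of $\hat E$, so their
orders divide $e$. Lemma \ref{separate} gives $w=w_Y\cdot w_X\cdot\mu(t)$ in
$\hat E$. Here $w_Y$ is trivial in $U$ and $w_X$ is trivial in $N$. Theorems
\ref{solvI} and \ref{nilI} give tail functions for these two words, and we again
obtain a linear equation.

Each level contributes polynomially many equations, and each of them is found in
polynomial time.
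\end{proof}

\subsection{Changing the presentation}\label{change}

Write $\cP=\cP(G)$. Let $x_1,\ldots,x_d$ be any generators of $G$, and let
$w_1,\ldots,w_d$ be their normal words in the generators of $\cP$. A pair
\[ (t,v)\in Z(\cP)\oplus V^d \]
defines an extension of $V$ by $G$ together with the preimages $w_i\cdot v_i$ of the
$x_i$. Every extension, with every choice of preimages, arises in this way.

Let $z$ be a word in the $x_i$ which is trivial in $G$, given by a program. Its value
at these preimages is
\[ \lambda(t)+\partial_z(v). \]
Here $\lambda$ is a tail function for $z(w_1,\ldots,w_d)$, and $\partial_z(v)$ is the
value of $z$ at the elements $x_i\cdot v_i$ of $G\ltimes V$. So this value is a
homomorphism in $(t,v)$, and Theorem \ref{solvI} computes it in polynomial time.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cP_0$ be the given presentation of $G$, with generators $x_1,\ldots,x_d$. The
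values of its relators define a homomorphism $\Psi$ on $Z(\cP)\oplus V^d$ whose
image is $Z(\cP_0)$. The image of $0\oplus V^d$ is $B(\cP_0)$. We know $Z(\cP)$ by
Theorem \ref{solvII}, and (a) follows.

For (b), let $t_0\in Z(\cP_0)$ and solve $\Psi(t,v)=t_0$. Elements of the extension
have the form $u\cdot a$, with $u$ a normal word of $\cP_0$ and $a\in V$. Given two
such elements, the oracle finds the normal word $u''$ for $uu'$ in $G$. Let $c\in V$
be the value of $(u'')^{-1}uu'$ at $(t,v)$. Then
\[ (u\cdot a)(u'\cdot a')=u''\cdot(c+a^{u'}+a'). \qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{appl}

To \Defn{construct} a group within a time bound means to find a consistent
polycyclic presentation with prime relative orders and a multiplication procedure
for it, where both the computation and each later multiplication meet the bound.
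A constructed group can serve as input for Theorem \ref{main}. So the results
below can be applied any fixed number of times in succession.

\subsection{Covering groups}

Let $F$ be free of rank $d$ and let $F\to G$ be an epimorphism with kernel $R$. Let
$L$ be a normal subgroup of $F$ containing $R$, given by its image in $G$. Let $k$ be
a positive integer with known factorization. We consider
\[ G^*=F/[R,L]R^k. \]
If $G$ is a $p$-group, $d$ is minimal, $L=F$ and $k=p$, then $G^*$ is the $p$-covering
group of \cite{OBr90}. If $L/R$ is the Fitting subgroup of $G$ and $k$ is the product
of the primes dividing its order, then $G^*$ is the covering group of Eick and Horn
\cite{EH14}. Their construction passes through the relation module $R/R'$, which has
rank $(d-1)|G|+1$. The next theorem replaces the dependence on $|G|$ by a dependence
on the index of $L$.

\begin{theorem}\label{cover}
Let $G$ be given as in Theorem \ref{main}. Then $G^*$ can be constructed in time
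polynomial in $d$, $\log k$, $\log|G|$ and $|F:L|$.
\end{theorem}

\begin{proof}
First let $L=F$, and take the trivial module $V=\Z/k\Z$. Put $M=R/[R,F]R^k$. By
Section \ref{change}, evaluation of words defines an epimorphism
\[ Z(\cP)\oplus V^d\to\Hom_F(R,V)=\Hom(M,V). \]
Compute generators $(t^{(1)},v^{(1)}),\ldots,(t^{(s)},v^{(s)})$ of the group on the
left. Their images separate the elements of $M$, since $M$ is finite abelian of
exponent dividing $k$. Together these pairs define a central extension $E$ of $V^s$
by $G$ and a homomorphism $F\to E$ with kernel $[R,F]R^k$. We can multiply in $E$ by
Theorem \ref{main}. An induced polycyclic sequence for the image of $F$ now gives
$G^*$.

In general, $L$ is free on at most $d\,|F:L|$ Schreier generators. Put $K=[R,L]R^k$.
The first case, applied to $L\to L/R$, constructs $L/K$. The Schreier transversal
gives the usual homomorphism
\[ F\to(L/K)\wr(F/L). \]
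Its kernel is the core of $K$ in $F$, which is $K$ itself. A polycyclic presentation
and a multiplication for the wreath product are obtained from those of its two
factors within the stated bound. So $G^*$ can again be constructed as a subgroup.
\end{proof}

\begin{corollary}\label{schur}
Let $G$ be given as in Theorem \ref{main}. Then the Schur multiplier of $G$, a Schur
cover of $G$ and the non-abelian exterior square $G\wedge G$ can be constructed in
time polynomial in $\log|G|$.
\end{corollary}

\begin{proof}
Use the polycyclic generators of $G$, and take $L=F$ and $k=|G|$. By Schur's theorem,
$R/[R,F]$ is the direct product of a free abelian group and the Schur multiplier
$T=(R\cap F')/[R,F]$, and the exponent of $T$ divides $k$. Hence
$F'\cap[R,F]R^k=[R,F]$. It follows that
\[ (G^*)'\cong F'/[R,F]\cong G\wedge G. \]
It also follows that $(G^*)'\cap M$ is isomorphic to $T$ and is a direct factor of
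$M=R/[R,F]R^k$. As $M$ is a term of the polycyclic series of $G^*$, this intersection
is read off from an induced sequence for $(G^*)'$. Linear algebra gives a complement
$C$ to it in $M$, and $G^*/C$ is a Schur cover of $G$.
\end{proof}

\subsection{Matrix groups}

For matrix groups we obtain statements without any oracle. The finite field is given
by its multiplication on a basis over the prime field.

\begin{corollary}\label{matrix}
Let $G\leq\GL(d,q)$ be given by generators, and let $V$ be a finite trivial or
irreducible $G$-module. Consider the tasks of Theorem \ref{main} and Corollary
\ref{schur}, and the construction of the $p$-covering group if $G$ is a $p$-group.
\begin{enumerate}
\item If $G$ is unipotent, then these tasks can be solved deterministically in time
polynomial in the size of the input.
\item If $G$ is solvable, then they can be solved deterministically in time
polynomial in the size of the input and the largest prime dividing $|G|$.
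\end{enumerate}
The same holds for the quotient of $G$ by a normal subgroup given by generators.
\end{corollary}

\begin{proof}
We have $\log|G|\leq d^2\log q$. So it suffices to supply a polycyclic presentation
and a multiplication oracle. These pass to subgroups and quotients by Section
\ref{approach}.

(a) By computing fixed spaces repeatedly, we conjugate $G$ into the group of all upper
unitriangular matrices. That group has a polycyclic sequence of elementary matrices,
with entries from a basis of $\F_q$ over its prime field, ordered by their distance
from the diagonal. The exponent vector of a matrix is found by clearing one
superdiagonal after another. Thus matrix multiplication provides the oracle.

(b) Luks \cite{Luk92} showed that the order of a solvable matrix group over a finite
field can be found, and membership in it can be tested, within the stated bound. This
allows us to compute the derived series and to refine it to a composition series. The
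exponent of an element at a factor of order $p$ is then found by at most $p$ membership
tests. This gives both the presentation and the oracle.
\end{proof}

\subsection{Arbitrary modules}\label{limits}

The hypothesis on $V$ ensures that the nilpotent subgroups in Section \ref{short} act
trivially. If a nilpotent group acts non-trivially and unipotently on $V$, then
$\{u,v\}$ is no longer defined. One can still apply Theorem \ref{main} along a central
series through $V$, but the degree of the resulting polynomial grows with the length of
that series.

We do not know how to avoid this, and the remaining case is far from special. If $A$ is
a maximal abelian normal subgroup of a finite $p$-group $E$, then $A$ is
self-centralizing. So $E/A$ embeds in $\Aut(A)$, and its elements can be multiplied as
matrices. Every finite $p$-group is therefore an extension of a module by a matrix
group, and Theorem \ref{main}(b) for arbitrary modules would give every finite $p$-group
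a polynomial-time multiplication. That problem remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{DH21}
H.~Dietrich and A.~Hulpke.
Universal covers of finite groups.
\emph{J. Algebra} 569 (2021), 681--712.

\bibitem{DT06}
N.~M. Dunfield and W.~P. Thurston.
Finite covers of random 3-manifolds.
\emph{Invent. Math.} 166 (2006), 457--521.

\bibitem{EH14}
B.~Eick and M.~Horn.
The construction of finite solvable groups revisited.
\emph{J. Algebra} 408 (2014), 166--182.

\bibitem{EN08}
B.~Eick and W.~Nickel.
Computing the Schur multiplicator and the nonabelian tensor square of a polycyclic group.
\emph{J. Algebra} 320 (2008), 927--944.

\bibitem{GQ17}
J.~A. Grochow and Y.~Qiao.
Algorithms for group isomorphism via group extensions and cohomology.
\emph{SIAM J. Comput.} 46 (2017), 1153--1216.

\bibitem{Hal59}
M.~Hall, Jr.
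\emph{The Theory of Groups}.
Macmillan, New York, 1959.

\bibitem{HN80}
G.~Havas and M.~F. Newman.
Application of computers to questions like those of Burnside.
In \emph{Burnside Groups}, Lecture Notes in Math. 806, Springer, 1980, 211--230.

\bibitem{Hoe04}
B.~H\"ofling.
Efficient multiplication algorithms for finite polycyclic groups.
Preprint, 2004.

\bibitem{Hol84}
D.~F. Holt.
The calculation of the Schur multiplier of a permutation group.
In \emph{Computational Group Theory (Durham, 1982)}, Academic Press, 1984, 307--319.

\bibitem{Hol85}
D.~F. Holt.
The mechanical computation of first and second cohomology groups.
\emph{J. Symbolic Comput.} 1 (1985), 351--361.

\bibitem{HEO05}
D.~F. Holt, B.~Eick and E.~A. O'Brien.
\emph{Handbook of Computational Group Theory}.
Chapman \& Hall/CRC, 2005.

\bibitem{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
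\emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{LGS90}
C.~R. Leedham-Green and L.~H. Soicher.
Collection from the left and other strategies.
\emph{J. Symbolic Comput.} 9 (1990), 665--675.

\bibitem{Luk92}
E.~M. Luks.
Computing in solvable matrix groups.
In \emph{Proc. 33rd IEEE Symposium on Foundations of Computer Science}, 1992, 111--120.

\bibitem{NN15}
M.~F. Newman and A.~C. Niemeyer.
On complexity of multiplication in finite soluble groups.
\emph{J. Algebra} 421 (2015), 425--430.

\bibitem{OBr90}
E.~A. O'Brien.
The $p$-group generation algorithm.
\emph{J. Symbolic Comput.} 9 (1990), 677--698.

\bibitem{Ple87}
W.~Plesken.
Towards a soluble quotient algorithm.
\emph{J. Symbolic Comput.} 4 (1987), 111--122.

\bibitem{Seg09}
D.~Segal.
\emph{Words: Notes on Verbal Width in Groups}.
London Math. Soc. Lecture Note Ser. 361, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
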